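\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\coh}{\mathsf{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\textbf{Local asymptotic normality for low-rank quantum states\\ via purification}}
\author{Claude}
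\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Local asymptotic normality allows one to replace an experiment of independent observations by a Gaussian shift experiment. In its quantum form it says that $n$ copies of a qudit and a classical-quantum Gaussian state can be converted into each other by channels, with a trace norm error that decays polynomially in $n$. This was proved by Kahn and Gu\c{t}\u{a} for qudits of full rank and by Lahiry and Nussbaum for qudits of rank $r$, through a detailed analysis of Young tableaux. In this paper we give a short, self-contained proof for every rank. We show that each of the two experiments can be lifted to an experiment of pure states, where the comparison takes a few lines. No irreducible representations and no classical limit theorem are needed. The error at the local parameter $\theta$ is at most $C(1+|\theta|)n^{-1/4}$. In particular the rotation parameters may grow like $n^\beta$ for any $\beta<1/4$, where the original theorem requires $\beta<1/9$.
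\end{abstract}

\noindent\textit{Keywords and phrases}: quantum LAN, low-rank states, random purification, Gaussian channels.

\section{Introduction}

A basic task of quantum statistics is to draw inference on a state from many identically prepared systems. The best procedures measure all systems jointly and are hard to find directly. In classical statistics a similar difficulty is overcome by local asymptotic normality (LAN): near a fixed parameter value, an i.i.d.\ experiment is close in Le Cam distance to a Gaussian shift, and optimal procedures can be carried over from the latter \cite{LeCam}.

Quantum LAN, with channels in the role of Markov kernels, was established for qubits in \cite{GK,GJK}, for qudits of full rank in \cite{KG}, and for pure states in infinite dimension in \cite{BGN}. A weaker notion of convergence is studied in \cite{GJ,YFG}. Lahiry and Nussbaum \cite{LN} treated qudits of any rank $r$. Their limit consists of an $(r-1)$-variate normal law, $r(r-1)/2$ shifted thermal states and $r(d-r)$ coherent states, and they use it to find sharp minimax risks. The proof follows \cite{KG}. It decomposes the tensor power by Schur--Weyl duality, proves a normal approximation for the random Young diagram, and embeds each typical irreducible block in a Fock space. The last step needs long counting arguments, because the basis given by the Young tableaux is not orthogonal. More recently Yamaguchi and Tajima \cite{YT} proved LAN for unitary models of any rank with possibly repeated eigenvalues; in those models the spectrum is known and does not vary.

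Our contribution is a different proof of the main theorem of \cite{LN}. A mixed state is the marginal of a purification, and the Gaussian limit is a marginal of a coherent state. We show that both passages to the marginal can be undone, up to a random rotation of the purifying system which does not affect the marginal. This gives a chain of three conversions:
\begin{equation}\label{chain}
\text{$n$ qudits}
\ \underset{\Tr_2}{\overset{\Lambda}{\rightleftarrows}}\
\text{copies of a purification}
\ \underset{\mathsf F_n}{\overset{\mathsf E_{n-m}}{\rightleftarrows}}\
\text{coherent state}
\ \underset{\Gamma_\epsilon}{\overset{\Gamma}{\rightleftarrows}}\
\text{Gaussian limit}.
\end{equation}
Each link is one short lemma, and the theorem follows from them by a first order Taylor expansion. The classical, thermal and pure parts of the limit need no separate treatment.

Several ingredients are due to others. The map $\Lambda$ starts with the random purification channel of Tang, Wright and Zhandry \cite{TWZ}; we reproduce the short construction of Girardi, Mele and Lami \cite{GML}. This channel was used to reduce mixed state problems to pure ones in tomography \cite{PSTW}, and it is compared with optimal cloners in \cite{FW}. The work closest to ours in method is that of Zhou \cite{Zhou}, who attains the Holevo bound by purifying at random, locating the purification by tomography on a few copies, and treating its rotation as a nuisance parameter. Our $\Lambda$ uses the same first two steps. The middle link is LAN for pure states, known from \cite{BGN}. We prove it by splitting a coherent state into many weak ones, a familiar device in quantum optics (cf.\ \cite{AR}). The description of the limit by the form $\Tr\rho_0XX'$ comes from the quantum central limit theorem (cf.\ \cite{GJ,KG}), and $\Gamma,\Gamma_\epsilon$ are quasifree channels in the sense of \cite{DW}. Random purification of many copies of a Gaussian state is studied in \cite{WW,MGCFL}. What is new here, to our knowledge, is the lift $\Gamma_\epsilon$ of a single copy of the Gaussian shift model, and the use of \eqref{chain} to obtain Le Cam equivalence in both directions.

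\subsection{Outline of results}
Section 2 describes the two models. Section 3 recalls the theorem of \cite{LN} and states our version, Theorem \ref{main}. Section 4 contains some remarks. The three lemmas behind \eqref{chain} are stated in Appendix A, the theorem is deduced from them in Appendix B, and all lemmas are proved in Appendix C. We use no result of \cite{KG} or \cite{LN}. The only outside facts needed are textbook properties of Fock space and the Stone--von Neumann theorem (cf.\ \cite{Holevo}).

\subsection{Notation}
Inner products are linear in the second argument. For a vector $x$ we write $\pi(x)=|x\ra\la x|$. The trace norm and Hilbert--Schmidt norm of an operator are $\|\cdot\|_1$ and $\|\cdot\|_2$. For $d\times d$ matrices, which we often regard as vectors, we put $\la A,B\ra=\Tr A^*B$ and $\|A\|=\|A\|_2$. The matrix units are $E_{ij}$, and $|\theta|$ is the Euclidean norm of a parameter. The letter $C$ and the constants in $O(\cdot)$ depend only on $d$ and on the eigenvalues $\mu_i$ fixed below.

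\section{Quantum mechanics preliminaries}

\subsection{States and channels}
A state is a positive operator of trace one. If the system also has $l$ real classical variables, a state is a function $y\mapsto\varrho(y)\ge0$ in $L^1(\R^l)\otimes\mathcal T_1$, where $\mathcal T_1$ is the trace class; traces and trace norms then include integration over $y$. A channel is a completely positive, trace preserving linear map. Channels do not increase the trace norm distance between states. For unit vectors $x,y$,
\begin{equation}\label{tensor}
\|\pi(x)^{\otimes n}-\pi(y)^{\otimes n}\|_1=2\sqrt{1-|\la x,y\ra|^{2n}}\le 2\sqrt n\,\|x-y\|,
\end{equation}
because $1-t^n\le n(1-t)$ and $1-|\la x,y\ra|^2\le\|x-y\|^2$.

\subsection{Qudits under local parametrization}
Fix $1\le r\le d$ and $\mu_1>\dots>\mu_r>0$ with sum one. Put $\mu_j=0$ for $j>r$, $\rho_0=\diag(\mu_1,\dots,\mu_d)$ and $\cJ=\{(i,j):1\le i\le r,\ i<j\le d\}$. The parameter is $\theta=(u,\z)\in\R^{r-1}\times\C^{\cJ}$, and we set $u_r=-\sum_{i<r}u_i$ and $u_j=0$ for $j>r$. Define
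\[
K_\theta=\sum_{(i,j)\in\cJ}\frac{\z_{ij}E_{ji}-\bar\z_{ij}E_{ij}}{\sqrt{\mu_i-\mu_j}},\qquad
\rho_\theta=e^{K_\theta}\diag(\mu+u)\,e^{-K_\theta},\qquad
\rho^{\theta,n}=\rho_{\theta/\sqrt n}^{\otimes n}.
\]
This is the model of \cite{LN}, with the index $r$ suppressed.

\subsection{Gaussian states and Fock spaces}
Let $\cV$ be a finite dimensional Hilbert space and $\cF(\cV)$ its symmetric Fock space. The coherent vectors and states are
\[
\coh(v)=e^{-\|v\|^2/2}\bigoplus_{k\ge0}\frac{v^{\otimes k}}{\sqrt{k!}},\qquad \omega(v)=\pi(\coh(v)),\qquad v\in\cV.
\]
One has $\cF(\cV\oplus\cV')=\cF(\cV)\otimes\cF(\cV')$ with $\coh(v\oplus v')=\coh(v)\otimes\coh(v')$. A unitary $U$ on $\cV$ induces a unitary on $\cF(\cV)$ sending $\coh(v)$ to $\coh(Uv)$. Moreover
\begin{equation}\label{cohlip}
\|\omega(v)-\omega(w)\|_1=2\sqrt{1-e^{-\|v-w\|^2}}\le2\|v-w\|.
\end{equation}
The sums $\Psi(h)=a(h)+a^*(h)$ of annihilation and creation operators satisfy
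\begin{equation}\label{fock}
[\Psi(h),\Psi(h')]=2i\Im\la h,h'\ra,\qquad
\Tr\omega(v)e^{i\Psi(h)}=\exp\big(2i\Re\la h,v\ra-\tfrac12\|h\|^2\big).
\end{equation}

The limit system has classical variables $Y_1,\dots,Y_{r-1}$ and one oscillator, with annihilation operator $b_{ij}$, for each $(i,j)\in\cJ$. Let $\cF^r$ be the Hilbert space of these oscillators. With $q_{ij}=\mu_j/\mu_i$, let
\[
\phi_{ij}^{z}=D_{ij}(z)\Big((1-q_{ij})\sum_{k\ge0}q_{ij}^k|k\ra\la k|\Big)D_{ij}(z)^*,\qquad D_{ij}(z)=\exp(zb_{ij}^*-\bar zb_{ij}).
\]
This is a shifted thermal state for $j\le r$ and a coherent state for $j>r$. Under it, $cb_{ij}+\bar cb_{ij}^*$ is normal with mean $2\Re(cz)$ and variance $|c|^2(\mu_i+\mu_j)/(\mu_i-\mu_j)$. The limit model is
\[
\Phi^\theta=N_{r-1}(u,V_\mu)\otimes\bigotimes_{(i,j)\in\cJ}\phi_{ij}^{\z_{ij}},\qquad V_\mu=(\mu_i\delta_{ij}-\mu_i\mu_j)_{i,j<r}.
\]

Consider any system of finitely many oscillators and classical variables. By a \emph{field} we mean a real linear combination of its positions, momenta and classical variables. A state $\varrho$ is determined by its characteristic function $Z\mapsto\Tr\varrho e^{iZ}$ on the fields. We shall use the following standard way of extracting a subsystem.

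\begin{lemma}\label{extract}
Let two such systems be given, at least one of them without classical variables. Let $F$ be an injective real-linear map from the fields of the second to the fields of the first, and suppose that $F$ preserves commutators. Then there is a channel $\Gamma$ from the first system to the second with $\Tr\Gamma(\varrho)e^{iZ}=\Tr\varrho\,e^{iF(Z)}$ for all $\varrho$ and $Z$.
\end{lemma}

\section{Local asymptotic normality in low-rank systems}

For $\beta,\gamma>0$ let $\Theta_{n,\beta,\gamma}$ be the set of all $\theta$ with $|u_i|\le n^\gamma$ for $i<r$ and $|\z_{ij}|\le n^\beta$ for $(i,j)\in\cJ$. The main theorem of \cite{LN} (Theorem 3.3 of the arXiv version) reads as follows.

\begin{theorem}[Lahiry and Nussbaum]\label{old}
For $0<\gamma<1/4$ and $0<\beta<1/9$ there are $\kappa>0$ and channels
\[
T_n:M_d(\C)^{\otimes n}\to L^1(\R^{r-1})\otimes\mathcal T_1(\cF^r),\qquad
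S_n:L^1(\R^{r-1})\otimes\mathcal T_1(\cF^r)\to M_d(\C)^{\otimes n}
\]
such that
\[
\sup_{\theta\in\Theta_{n,\beta,\gamma}}\|T_n(\rho^{\theta,n})-\Phi^\theta\|_1=O(n^{-\kappa}),\qquad
\sup_{\theta\in\Theta_{n,\beta,\gamma}}\|S_n(\Phi^\theta)-\rho^{\theta,n}\|_1=O(n^{-\kappa}).
\]
\end{theorem}

We prove the following stronger statement.

\begin{theorem}\label{main}
There are channels $T_n$ and $S_n$ between the same spaces, depending only on $n$, $d$ and $\mu$, such that
\[
\|T_n(\rho^{\theta,n})-\Phi^\theta\|_1+\|S_n(\Phi^\theta)-\rho^{\theta,n}\|_1\le C(1+|\theta|)\,n^{-1/4}
\]
whenever $\rho_{\theta/\sqrt n}$ is a state. In particular, the conclusion of Theorem \ref{old} holds for all $0<\beta,\gamma<1/4$, with $\kappa=1/4-\max(\beta,\gamma)$.
\end{theorem}

The last sentence follows because $|\theta|\le Cn^{\max(\beta,\gamma)}$ on $\Theta_{n,\beta,\gamma}$.

\medskip
\noindent\textit{Comparison with other LAN results}
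\begin{enumerate}
\item For $r=d$ we recover the theorem of \cite{KG}, again with $1/4$ in place of $1/9$. The exponent $1/9$ in \cite{KG,LN} comes from the estimate of the overlaps between tableau vectors, which has no counterpart here.
\item For $r=1$ the limit is a coherent state on $d-1$ modes, as in the finite dimensional case of \cite{BGN}. Only the middle link of \eqref{chain} is then needed.
\item For $u=0$ the model is unitary. In that case \cite{YT} also allows repeated eigenvalues, and obtains errors close to $n^{-1/2}$ on small neighborhoods, which is better than our rate.
\end{enumerate}

\section{Discussion}
The two channels have errors of the same form,
\[
\epsilon|\theta|+\frac{|\theta|^2+\epsilon^{-1}}{\sqrt n},
\]
where $\epsilon$ is a tuning parameter. In the forward direction $\epsilon$ is the fraction of the sample spent on locating the purification. In the reverse direction it is the fraction of the signal lost in the lift $\Gamma_\epsilon$. In both cases the remaining random rotation has size $\epsilon^{-1/2}$ on the local scale, and it enters the error only at second order. Theorem \ref{main} takes $\epsilon$ of order $n^{-1/4}$. We do not claim that the resulting rate or range is optimal. The gaps $\mu_i-\mu_j$ enter the argument only through the coordinates used for the parameter and the limit system.

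\appendix

\section{Purification tools}

Let $\cH=M_d(\C)$, identified with $\C^d\otimes\C^d$ by $E_{jk}\mapsto e_j\otimes e_k$. Left multiplication by $M$ is then the operator $M\otimes\one$, and the partial trace over the second factor is $\Tr_2\pi(A)=AA^*$. Thus a purification of $\rho$ is a matrix $A$ with $AA^*=\rho$. On $\cH^{\otimes n}$, $\Tr_2$ denotes the trace over all second factors. Put $A_0=\rho_0^{1/2}$ and
\[
\cK=\{v\in\cH:\ \la A_0,v\ra=0,\ \text{the last $d-r$ columns of $v$ vanish}\},
\]
and let $\Pi$ be the orthogonal projection onto $\cK$.

For $v\in\cH$ let $H(v)=vA_0+A_0v^*$. This is the derivative of $A\mapsto AA^*$ at $A_0$:
\begin{equation}\label{square}
AA^*=\rho_0+H(A-A_0)+(A-A_0)(A-A_0)^*.
\end{equation}
We read a parameter $L(v)=(u,\z)$ from the entries of $H(v)$:
\[
u_i=H(v)_{ii}\quad(i<r),\qquad \z_{ij}=\frac{H(v)_{ji}}{\sqrt{\mu_i-\mu_j}}\quad((i,j)\in\cJ).
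\]
The map $L$ is real-linear, and $|L(v)|\le C\|H(v)\|$.

The matrix $A_\theta=e^{K_\theta}\diag(\mu+u)^{1/2}$ purifies $\rho_\theta$, and it is a smooth function of $\theta$ near zero. Hence, for $\theta$ in a fixed neighborhood of zero,
\begin{equation}\label{taylor}
A_\theta=A_0+v_\theta+O(|\theta|^2),\qquad v_\theta:=K_\theta A_0+\sum_{i\le r}\frac{u_i}{2\sqrt{\mu_i}}E_{ii}.
\end{equation}
The real-linear map $\theta\mapsto v_\theta$ is defined for all $\theta$. It takes values in $\cK$, since $K_\theta$ has zero diagonal and $\sum_iu_i=0$. From $H(v_\theta)=[K_\theta,\rho_0]+\diag(u)$ we get
\begin{equation}\label{Lv}
L(v_\theta)=\theta.
\end{equation}

The following lemmas provide the three links of \eqref{chain}, from left to right.

\begin{lemma}[Purifying the qudits]\label{purify}
For integers $d^4\le m<n$ there is a channel $\Lambda$ from $(\C^d)^{\otimes n}$ to $\cH^{\otimes(n-m)}$ with the following property. For each unit vector $A\in\cH$ there is a random matrix $B$ with $BB^*=AA^*$ and $\la A_0,B\ra\ge0$ such that
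\[
\Lambda\big((AA^*)^{\otimes n}\big)=\E\,\pi(B)^{\otimes(n-m)},\qquad
\E\|B-A_0\|^2\le C\big(m^{-1}+\|A-A_0\|^2\big).
\]
\end{lemma}

\begin{lemma}[Pure states]\label{pure}
For each $n$ there are channels $\mathsf E_n$ from $\cH^{\otimes n}$ to $\cF(\cK)$ and $\mathsf F_n$ from $\cF(\cK)$ to $\cH^{\otimes n}$ such that, for every unit vector $B\in\cH$,
\begin{enumerate}
\item[(a)] $\|\mathsf E_n(\pi(B)^{\otimes n})-\omega(\sqrt n\,\Pi B)\|_1\le3\sqrt n\,\|B-A_0\|^2$ if $\la A_0,B\ra\ge0$;
\item[(b)] $\|\mathsf F_n(\omega(v))-\pi(B)^{\otimes n}\|_1\le2\sqrt n\,\|B-A_0-v/\sqrt n\|+2\|v\|^2/\sqrt n$ for all $v\in\cK$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Purifying the Gaussian model]\label{gauss}
\leavevmode
\begin{enumerate}
\item[(a)] There is a channel $\Gamma$ with $\Gamma(\omega(v))=\Phi^{L(v)}$ for all $v\in\cK$.
\item[(b)] For $0<\epsilon<1$ there is a channel $\Gamma_\epsilon$ from the limit system to $\cF(\cK)$ with the following property. For each $v\in\cK$ there is a random matrix $N=-N^*$ with $A_0N\in\cK$ such that
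\[
\big\|\Gamma_\epsilon(\Phi^{L(v)})-\E\,\omega(v+A_0N)\big\|_1\le2\epsilon\|v\|,\qquad
\E\|N\|^2\le C\big(\|v\|^2+\epsilon^{-1}\big).
\]
\end{enumerate}
\end{lemma}

Part (a), together with \eqref{Lv} and \eqref{cohlip}, also gives
\begin{equation}\label{lip}
\|\Phi^\theta-\Phi^{\theta'}\|_1\le\|\omega(v_\theta)-\omega(v_{\theta'})\|_1\le C|\theta-\theta'|
\qquad\text{for all }\theta,\theta'.
\end{equation}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
The distance between two states is at most $2$. We may therefore assume that $n$ is large and $|\theta|\le n^{1/4}$. Then \eqref{taylor} applies to $A:=A_{\theta/\sqrt n}$, so that
\begin{equation}\label{A}
A=A_0+v_\theta/\sqrt n+O(|\theta|^2/n),\qquad \|A-A_0\|\le C|\theta|/\sqrt n.
\end{equation}
Put $m=\lceil n^{3/4}\rceil$, $k=n-m$ and $\epsilon=m/n$. We show that both errors are at most $C\delta$, where
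\[
\delta=\epsilon|\theta|+\frac{|\theta|^2+\epsilon^{-1}}{\sqrt n}\le3(1+|\theta|)\,n^{-1/4}.
\]

\medskip
\noindent\textbf{Construction of the channel $T_n$.}
Let $T_n=\Gamma\circ\mathsf E_k\circ\Lambda$, and let $B$ be the random matrix that Lemma \ref{purify} associates with $A$. By Lemma \ref{pure}(a), Lemma \ref{gauss}(a) and \eqref{lip},
\begin{equation}\label{forward}
\|T_n(\rho^{\theta,n})-\Phi^\theta\|_1\le\E\Big(3\sqrt n\,\|B-A_0\|^2+C\big|\sqrt k\,L(\Pi B)-\theta\big|\Big).
\end{equation}
Let $B'$ be obtained from $B$ by setting the first $r$ columns to zero. Then
\[
B-A_0=\Pi B+(\la A_0,B\ra-1)A_0+B',
\]
where $H(B')=0$ and $1-\la A_0,B\ra=\|B-A_0\|^2/2$. Applying \eqref{square} to $B$ and to $A$, and using \eqref{A}, we find
\[
BB^*-\rho_0=H(\Pi B)+O(\|B-A_0\|^2),\qquad
AA^*-\rho_0=H(v_\theta)/\sqrt n+O(|\theta|^2/n).
\]
The left sides are equal. By \eqref{Lv}, therefore,
\[
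|L(\Pi B)-\theta/\sqrt n|\le C\big(\|B-A_0\|^2+|\theta|^2/n\big).
\]
Since $1-\sqrt{k/n}\le\epsilon$, the right side of \eqref{forward} is at most
\[
C\big(\sqrt n\,\E\|B-A_0\|^2+|\theta|^2/\sqrt n+\epsilon|\theta|\big).
\]
Lemma \ref{purify} and \eqref{A} give $\E\|B-A_0\|^2\le C(\epsilon^{-1}+|\theta|^2)/n$, so this is at most $C\delta$.

\medskip
\noindent\textbf{Construction of the reverse channel $S_n$.}
Let $S_n=\Tr_2\circ\,\mathsf F_n\circ\Gamma_\epsilon$, and let $N$ be the random matrix that Lemma \ref{gauss}(b) associates with $v_\theta$. Put $U=e^{N/\sqrt n}$ and $B=AU$. As $U$ is unitary, $\Tr_2\pi(B)^{\otimes n}=\rho^{\theta,n}$ for every value of $N$. We have
\[
B-A_0-\frac{v_\theta+A_0N}{\sqrt n}
=\Big(A-A_0-\frac{v_\theta}{\sqrt n}\Big)+(A-A_0)(U-\one)+A_0\Big(U-\one-\frac N{\sqrt n}\Big).
\]
Since $N$ is anti-Hermitian, $\|U-\one\|\le\|N\|/\sqrt n$ and $\|U-\one-N/\sqrt n\|\le\|N\|^2/(2n)$, whatever the size of $N$. With \eqref{A}, the norm of the last display is thus at most $C(|\theta|^2+\|N\|^2)/n$. Lemma \ref{pure}(b) yields
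\[
\big\|\Tr_2\mathsf F_n\big(\omega(v_\theta+A_0N)\big)-\rho^{\theta,n}\big\|_1\le C\,\frac{|\theta|^2+\|N\|^2}{\sqrt n}.
\]
Take expectations and use \eqref{Lv} and Lemma \ref{gauss}(b). This gives
\[
\|S_n(\Phi^\theta)-\rho^{\theta,n}\|_1\le2\epsilon\|v_\theta\|+C\,\frac{|\theta|^2+\epsilon^{-1}}{\sqrt n}\le C\delta.\qedhere
\]
\end{proof}

\section{Proof of technical lemmas}

\begin{proof}[Proof of Lemma \ref{extract}]
Suppose the first system has no classical variables. The images under $F$ of the positions, momenta and classical variables of the second system are linearly independent and have the canonical commutators. They can be completed to a symplectic basis in which the images of the classical variables are positions of further oscillators. By the Stone--von Neumann theorem this change of basis is implemented by a unitary. Apply it, keep the oscillators that correspond to those of the second system, measure the positions that correspond to its classical variables, and discard the rest.

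Suppose instead that the second system has no classical variables. Write $F(Z)=F_0(Z)+\ell_y(Z)$, where $F_0(Z)$ involves only oscillators and the real number $\ell_y(Z)$ is linear in $Z$ and in the value $y$ of the classical variables. The map $F_0$ preserves a nondegenerate commutator form, so it is injective, and the first case provides a channel $\Gamma_0$ for it. Let $D_y$ be the displacement with $D_y^*ZD_y=Z+\ell_y(Z)$. Then $\Gamma(\varrho)=\int D_y\Gamma_0(\varrho(y))D_y^*\,dy$ has the required property.
\end{proof}

\begin{proof}[Proof of Lemma \ref{purify}]
\emph{Random purification} \cite{TWZ,GML}. Let $dW$ be the Haar probability measure on the $d\times d$ unitaries. Regarding $W$ as a vector in $\cH$, put $R=\int\pi(W)^{\otimes n}dW$. Then $\Tr_2R=\int(WW^*)^{\otimes n}dW=\one$, so
\[
\sigma\mapsto R^{1/2}(\sigma\otimes\one)R^{1/2}
\]
is a channel from $(\C^d)^{\otimes n}$ to $\cH^{\otimes n}$. Write $M^{(n)}=M^{\otimes n}\otimes\one$. By invariance of $dW$, the operator $R$ commutes with $U^{(n)}$ for every unitary $U$. For Hermitian $X$, the entire function $z\mapsto[R,(e^{zX})^{(n)}]$ thus vanishes on the imaginary axis, and hence everywhere. So $R$ commutes with $M^{(n)}$ for all $M>0$, and by continuity for all $M\ge0$. For $\rho=AA^*$ the channel therefore maps $\rho^{\otimes n}$ to
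\[
(\sqrt\rho)^{(n)}R\,(\sqrt\rho)^{(n)}=\int\pi(\sqrt\rho\,W)^{\otimes n}dW=\int\pi(AW)^{\otimes n}dW.
\]
The last step holds because $A$ equals $\sqrt\rho$ times a unitary.

\emph{Alignment.} Fix a Hilbert--Schmidt orthonormal basis of the Hermitian operators on $\cH$. Its $d^4$ elements have operator norm at most one. Using the first $m$ copies, measure each element on $\lfloor m/d^4\rfloor$ of them, and let $\hat\sigma$ be the operator whose coefficients are the sample means. Conditionally on $W$ it is unbiased for $\pi(AW)$, and
\[
\E\|\hat\sigma-\pi(AW)\|_2^2\le d^4/\lfloor m/d^4\rfloor\le C/m.
\]
For each of the finitely many values of $\hat\sigma$ choose a unitary $\hat W$ minimizing $\|\hat\sigma-\pi(A_0\hat W)\|_2$. Discard the first $m$ copies and apply the unitary $M\mapsto M\hat W^*$ of $\cH$ to each of the others. This defines $\Lambda$.

The output is $\E\,\pi(B)^{\otimes(n-m)}$ with $B=cAW\hat W^*$, where we choose the phase $c$ so that $t:=\la A_0,B\ra\ge0$. Clearly $BB^*=AA^*$. Also $\|B-A_0\|^2=2-2t\le2-2t^2=\|\pi(B)-\pi(A_0)\|_2^2$. By the choice of $\hat W$,
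\begin{align*}
\|B-A_0\|\le\|\pi(AW)-\pi(A_0\hat W)\|_2
&\le\|\pi(AW)-\hat\sigma\|_2+\|\hat\sigma-\pi(A_0W)\|_2\\
&\le2\|\pi(AW)-\hat\sigma\|_2+\|\pi(A)-\pi(A_0)\|_2.
\end{align*}
The last term is at most $2\|A-A_0\|$. Squaring and taking expectations finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{pure}]
Let $\cV$ be the orthogonal complement of $A_0$ in $\cH$. Identify $\cH=\C A_0\oplus\cV$ with the subspace of $\cF(\cV)$ with at most one particle, $A_0$ being the vacuum. For $w\in\cV$ and $p=\|w\|^2$, the bound $e^{-p/2}\ge1-p/2$ gives
\[
\|\coh(w)-A_0-w\|^2=2+p-2e^{-p/2}(1+p)\le p^2.
\]
Hence by \eqref{tensor}, for every unit vector $B\in\cH$,
\begin{equation}\label{key}
\|\pi(B)^{\otimes n}-\omega(w)^{\otimes n}\|_1\le2\sqrt n\,\big(\|B-A_0-w\|+\|w\|^2\big).
\end{equation}
A unitary of $\C^n$ sending $(1,\dots,1)$ to $(\sqrt n,0,\dots,0)$ induces a unitary $J$ on $\cF(\C^n\otimes\cV)=\cF(\cV)^{\otimes n}$ with
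\[
J\,\coh(w)^{\otimes n}=\coh(\sqrt n\,w)\otimes\coh(0)^{\otimes(n-1)}\qquad\text{for all }w\in\cV.
\]

(a) The channel $\mathsf E_n$ includes $\cH^{\otimes n}$ in $\cF(\cV)^{\otimes n}$, applies $J$, and keeps only the tensor factor $\cF(\cK)$ of the first copy of $\cF(\cV)$. These last two steps map $\omega(w)^{\otimes n}$ to $\omega(\sqrt n\,\Pi w)$. Use \eqref{key} with $w=B-\la A_0,B\ra A_0$, for which $\Pi w=\Pi B$, $\|w\|\le\|B-A_0\|$ and $\|B-A_0-w\|=\|B-A_0\|^2/2$.

(b) The channel $\mathsf F_n$ first adjoins vacua and applies $J^*$, which turns $\omega(v)$ into $\omega(v/\sqrt n)^{\otimes n}$. It then applies $\sigma\mapsto P\sigma P+\Tr((\one-P)\sigma)\,\pi(A_0)$ to each factor, where $P$ projects onto $\cH$. This last step leaves $\pi(B)^{\otimes n}$ unchanged. Use \eqref{key} with $w=v/\sqrt n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{gauss}]
Let $\cX$ be the real space of Hermitian $d\times d$ matrices $X$ with $\Tr\rho_0X=0$ and $X_{jk}=0$ for $j,k>r$. The map $X\mapsto XA_0$ is an injection of $\cX$ into $\cK$. With $Y_r=-\sum_{i<r}Y_i$, put
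\[
G(X)=\sum_{i\le r}X_{ii}Y_i+\sum_{(i,j)\in\cJ}\sqrt{\mu_i-\mu_j}\,\big(X_{ij}b_{ij}+X_{ji}b_{ij}^*\big).
\]
The coefficient of $Y_i$, $i<r$, is $X_{ii}-X_{rr}$, so $G$ is a bijection from $\cX$ onto the fields of the limit system. Its commutators are
\begin{equation}\label{G1}
[G(X),G(X')]=\sum_{(i,j)\in\cJ}(\mu_i-\mu_j)(X_{ij}X'_{ji}-X_{ji}X'_{ij})=\Tr\rho_0[X,X']=2i\Im\la XA_0,X'A_0\ra.
\end{equation}
For $v\in\cK$ the Hermitian matrix $H(v)$ has trace zero, and $H(v)_{jk}=0$ for $j,k>r$. Under $\Phi^{L(v)}$ the field $G(X)$ is therefore normal with mean $\Tr XH(v)=2\Re\la XA_0,v\ra$. The vector $(Y_1,\dots,Y_r)$ has covariance $\mu_i\delta_{ij}-\mu_i\mu_j$, and $\sum_i\mu_iX_{ii}=0$, so the variance of $G(X)$ is
\[
\sum_{i\le r}\mu_iX_{ii}^2+\sum_{(i,j)\in\cJ}(\mu_i+\mu_j)|X_{ij}|^2=\Tr\rho_0X^2=\|XA_0\|^2.
\]
Thus
\begin{equation}\label{G2}
\Tr\Phi^{L(v)}e^{iG(X)}=\exp\big(2i\Re\la XA_0,v\ra-\tfrac12\|XA_0\|^2\big).
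\end{equation}

(a) Compare \eqref{G1} and \eqref{G2} with \eqref{fock}. Lemma \ref{extract} applies to the map $G(X)\mapsto\Psi(XA_0)$, and its channel sends $\omega(v)$ to a state with the characteristic function of $\Phi^{L(v)}$.

(b) Let $\cN$ be the orthogonal complement of $\cX A_0$ in $\cK$ for the real inner product $\Re\la\cdot,\cdot\ra$. Write each $h\in\cK$ as $h=x_h+f_h$, with $x_h=X_hA_0\in\cX A_0$ and $f_h\in\cN$.

We first describe $\cN$. If $g\in\cN$, then $\Tr XH(g)=0$ for all $X\in\cX$. So $H(g)$ is a multiple of $\rho_0$, and it vanishes because its trace is zero. For $j>r\ge k$ this gives $g_{jk}\sqrt{\mu_k}=0$. Hence $g$ is supported in the upper left $r\times r$ block, where $A_0$ is invertible. Write $g=A_0N$ with $N$ supported in that block. Since $0=H(g)=A_0(N+N^*)A_0$, we conclude that
\begin{equation}\label{gauge}
g=A_0N,\qquad N=-N^*,\qquad\|N\|\le\|g\|/\sqrt{\mu_r}.
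\end{equation}

Now adjoin to the limit system two copies of $\cF(\cK)$ in the vacuum state, with fields $\Psi_1$ and $\Psi_2$. Put $\lambda=(1-\epsilon)/\epsilon$ and
\[
F(\Psi(h))=\sqrt{1-\epsilon}\;G(X_h)+\Psi_1\big(\sqrt\epsilon\,x_h+f_h/\sqrt\epsilon\big)+\sqrt\lambda\;\Psi_2(\bar f_h),
\]
where the bar is entrywise conjugation, which preserves $\cK$. For $h=x+f$ and $h'=x'+f'$, expanding the inner products gives
\begin{equation}\label{identity}
(1-\epsilon)\la x,x'\ra+\Big\la\sqrt\epsilon\,x+\frac f{\sqrt\epsilon},\sqrt\epsilon\,x'+\frac{f'}{\sqrt\epsilon}\Big\ra+\lambda\la\bar f,\bar f'\ra=\la h,h'\ra+2\lambda\Re\la f,f'\ra.
\end{equation}
By \eqref{fock} and \eqref{G1}, the imaginary part of \eqref{identity} says that $F$ preserves commutators; in particular $F$ is injective. Let $\Gamma_\epsilon$ adjoin the two vacua and then apply the channel of Lemma \ref{extract}. By \eqref{fock}, \eqref{G2}, the case $h'=h$ of \eqref{identity}, and $\Re\la x_h,v\ra=\Re\la h,x_v\ra$,
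\[
\Tr\Gamma_\epsilon(\Phi^{L(v)})e^{i\Psi(h)}=\exp\big(2i\Re\la h,\sqrt{1-\epsilon}\,x_v\ra-\tfrac12\|h\|^2-\lambda\|f_h\|^2\big).
\]
Let $\xi$ be a centered normal vector in $\cN$ with covariance $\lambda/2$ times the identity. Then $\E\,e^{2i\Re\la h,\xi\ra}=e^{-\lambda\|f_h\|^2}$, so by \eqref{fock}
\[
\Gamma_\epsilon(\Phi^{L(v)})=\E\,\omega\big(\sqrt{1-\epsilon}\,x_v+\xi\big).
\]
By \eqref{cohlip} this state is within $2\epsilon\|v\|$ of $\E\,\omega(x_v+\xi)=\E\,\omega(v+g)$, where $g=\xi-f_v\in\cN$. Finally $\E\|g\|^2\le\|v\|^2+C/\epsilon$, and \eqref{gauge} provides the matrix $N$.
\end{proof}

\end{document}
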